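\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sits}{\mathbb{S}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{\overline{P}}
\newcommand{\ue}{\overline{E}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\ML}{Martin-L\"of}
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=*,noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Counterexample}

\begin{document}
\title[Randomness and imprecision without computability]{Randomness and imprecision without computability: when supermartingales and tests agree}
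\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The martingale-theoretic and test-theoretic versions of {\ML} and Schnorr randomness are known to agree for computable, non-degenerate interval forecasts.
We replace computability by two much weaker conditions, one for each notion of randomness, and prove that for stationary forecasts these conditions are also necessary.
This classifies the intervals for which the two approaches agree: they do so outside a set of Hausdorff dimension one, but for a precise forecast in \((0,1)\) only when it is computable.
We also show that no Borel criterion can extend the classification to all forecasting systems, because those for which the approaches agree form a complete coanalytic set.
\end{abstract}

\maketitle

\section{Introduction}
A forecasting system attaches, to every finite sequence of binary outcomes, an interval of probabilities for the next outcome.
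De Cooman and De Bock \cite{CB} used supermartingales to define {\ML} and Schnorr randomness for such systems.
With Persiau \cite{CPB}, they then gave definitions based on randomness tests, and proved that both approaches yield the same random sequences when the forecasting system is \emph{computable} and \emph{non-degenerate}.
This extends classical results of Schnorr \cite{Schnorr} and Levin \cite{Levin}.

The definitions themselves need no computability, and they do not supply the forecasts as an oracle.
Non-computable systems are in fact essential in Ref.~\cite{PBC}.
The equivalence theorems, however, cover only countably many forecasting systems.
Our aim is to find out how far they really extend.

Something is known about this for precise forecasts, where tests without an oracle are called \emph{blind} or \emph{Hippocratic} \cite{KH,BGHRS}.
Kjos-Hanssen \cite{KH} proved that {\ML} tests for a Bernoulli measure lose no power by being blind.
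Kjos-Hanssen, Taveneaux and Thapen \cite{KTT} showed that computable betting strategies can lose power.
Closest to our question is the work of Porter \cite[Sec.~5]{Porter}.
He proved that a blind complexity criterion fails for every Bernoulli parameter that computes the halting problem, and deduced that blind supermartingales do not characterise Bernoulli randomness in general.
We know of no earlier work that determines the parameters for which they do, or that settles the question for non-computable intervals.

We obtain three main results.
The first, Theorem~\ref{thm:tame}, contains the equivalence theorems of Ref.~\cite{CPB}.
It shows that the {\ML} equivalence only needs the intervals to be approximable from the inside, and the Schnorr equivalence only needs them to be approximable from the outside.
Even less will do: it is enough that every effective constraint met by the forecasts is also met by some wider forecasts of this kind.
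We call such systems \emph{inner} and \emph{outer tame}, respectively.

The second, Theorem~\ref{thm:stationary}, shows that these conditions are exact for a stationary forecast \([a,b]\), and makes them explicit.
Say that \(b\) is \emph{tied} to \(a\) if an algorithm can turn the rational upper bounds on \(a\) into arbitrarily good upper bounds on \(b\), and define dually when \(a\) is tied to \(b\).
For a non-degenerate interval, \emph{the {\ML} equivalence holds if and only if every tied endpoint is computable}.
The Schnorr equivalence has a similar criterion, with one-sided computability.
In particular, both hold for almost all intervals, and both fail for every non-computable precise forecast.

It is natural to hope for an exact criterion for all forecasting systems.
The third result, Theorem~\ref{thm:complete}, shows that there is no Borel one, and hence no arithmetical one, even for precise systems.

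The argument is organised as follows.
Section~\ref{sec:systems} recalls what we need about supermartingales and upper probabilities, and Section~\ref{sec:comp} introduces tameness.
Section~\ref{sec:randomness} gives the four definitions of randomness and two tools for comparing them.
In Section~\ref{sec:tame} we prove the equivalences and determine the role of non-degeneracy.
Stationary forecasts are classified in Section~\ref{sec:stationary}, and Section~\ref{sec:complete} deals with the general case.

\section{Forecasting systems, supermartingales and upper probabilities}\label{sec:systems}

\subsection{Forecasting systems and supermartingales}
We follow the terminology of Ref.~\cite{CPB}, and let \(\N=\{1,2,\dots\}\) and \(\N_0=\N\cup\{0\}\).
\emph{Situations} are finite binary strings. They form the set \(\sits\), and \(\square\) is the empty one.
\emph{Paths} are infinite binary sequences. They form the set \(\Omega\), and \(\omega_{1:n}\) consists of the first \(n\) outcomes of \(\omega\).
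We write \(s\sqsubseteq t\), and say that \(t\) \emph{follows} \(s\), if \(s\) is a prefix of \(t\).
A situation follows a set \(D\subseteq\sits\) if it follows some element of \(D\), and \(u\) lies \emph{between} \(s\) and \(t\) if \(s\sqsubseteq u\sqsubseteq t\).
The set of paths through \(s\) is \(\cyl{s}\), and \(\cyl{D}=\bigcup_{s\in D}\cyl{s}\).
A \emph{partial cut} is a set of pairwise incomparable situations.
An \emph{edge} is a pair \((s,x)\in\sits\times\{0,1\}\), which we think of as the step from \(s\) to \(sx\).

A \emph{forecasting system} \(\varphi\) assigns a non-empty closed interval \(\varphi(s)\subseteq[0,1]\) to each situation \(s\).
It is \emph{precise} if all these intervals are singletons.
The \emph{stationary} system with constant value \(I\) is denoted by \(\varphi_I\).
We describe \(\varphi\) by the upper probabilities of the edges,
\[
\kappa_\varphi(s,1)\coloneqq\max\varphi(s)
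\quad\text{and}\quad
\kappa_\varphi(s,0)\coloneqq1-\min\varphi(s).
\]
A map \(\kappa\colon\sits\times\{0,1\}\to[0,1]\) arises in this way exactly when \(\kappa(s,0)+\kappa(s,1)\geq1\) for all \(s\).
We write \(\varphi\subseteq\psi\) if \(\kappa_\varphi\leq\kappa_\psi\), and call \(\varphi\) \emph{non-degenerate} if \(\kappa_\varphi>0\) everywhere.

The upper expectation of \(f\colon\{0,1\}\to\mathbb{R}\) in \(s\) is the maximum of \(pf(1)+(1-p)f(0)\) over \(p\in\varphi(s)\), that is,
\begin{equation}\label{eq:local}
\ue_{\varphi(s)}(f)=\min f+\kappa_\varphi(s,1)[f(1)-f(0)]^++\kappa_\varphi(s,0)[f(0)-f(1)]^+.
\end{equation}
A \emph{process} is a map \(M\colon\sits\to\mathbb{R}\).
It is a \emph{supermartingale} for \(\varphi\) if \(\ue_{\varphi(s)}(M(s\,\cdot))\leq M(s)\) for all \(s\), and a \emph{test supermartingale} if moreover \(M\geq0\) and \(M(\square)=1\).
Supermartingales are preserved by non-negative linear combinations, by real-valued pointwise limits, and by raising the initial value.
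If \(\varphi\subseteq\psi\), every supermartingale for \(\psi\) is one for \(\varphi\).

\subsection{Upper probabilities}
The upper probability \(\up^\varphi(G\vert s)\) of an event \(G\subseteq\Omega\) is the infimum of \(M(s)\) over all supermartingales \(M\) for \(\varphi\) with \(\liminf_nM(\omega_{1:n})\geq\mathbb{I}_G(\omega)\) for all \(\omega\in\cyl{s}\).
We omit \(s\) when \(s=\square\), and write \(\up^I\) when \(\varphi=\varphi_I\).
The following facts hold for every \(\varphi\); see Ref.~\cite[Sec.~2]{CPB}, applied where necessary to the subtree with root \(s\).
\begin{enumerate}[label=\upshape P\arabic*.,ref=\upshape P\arabic*]
\item\label{P1} \(\up^\varphi(\cdot\vert s)\) is monotone, subadditive and continuous along increasing sequences of events. It equals \(1\) on events that include \(\cyl{s}\), and \(0\) on events disjoint from \(\cyl{s}\).
\item\label{P2} \(\up^\varphi(G\vert s)=\ue_{\varphi(s)}(\up^\varphi(G\vert s\,\cdot))\), so \(\up^\varphi(G\vert\cdot)\) is a non-negative supermartingale.
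\item\label{P3} For \(t\sqsupseteq s\), \(\up^\varphi(\cyl{t}\vert s)\) is the product of \(\kappa_\varphi\) over the edges from \(s\) to \(t\).
\item\label{P4} If \(\varphi\subseteq\psi\), then \(\up^\varphi\leq\up^\psi\). For precise \(\varphi\), \(\up^\varphi(\cdot\vert s)\) is the usual probability measure on the Borel sets.
\item\label{P5} (Ville's inequality) If a non-negative supermartingale \(M\) is at least \(c>0\) on a set \(E\) of situations that follow \(s\), then \(c\,\up^\varphi(\cyl{E}\vert s)\leq M(s)\).
\end{enumerate}
In particular, every non-negative supermartingale \(M\) for \(\varphi\) satisfies
\begin{equation}\label{eq:bound}
\kappa_\varphi(s,x)M(sx)\leq M(s)
\quad\text{and}\quad
\up^\varphi(\cyl{s})M(s)\leq M(\square).
\end{equation}
We write \(\fr(w)\) for the relative frequency of ones in a non-empty string \(w\).

\begin{lemma}\label{lem:basic}
Consider any situation \(s\).
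\begin{enumerate}
\item\label{it:cut} If \(K\) is a partial cut of situations that follow \(s\), and \(G\) is open with \(G\cap\cyl{s}\subseteq\cyl{K}\), then \(\up^\varphi(G\vert s)\leq\up^\varphi(\cyl{K}\vert s)\sup_{u\in K}\up^\varphi(G\vert u)\).
\item\label{it:hoeffding} Let \(w\) denote the \(n^3\) outcomes after \(s\). Under \(\up^{[a,b]}(\cdot\vert s)\), each of the events \(\fr(w)\geq b+1/n\) and \(\fr(w)\leq a-1/n\) has upper probability at most \(4^{-n}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:cut}, call the supremum \(\delta\).
By~\ref{P1} we may take \(G\) to be compact and open, and then \(K\) to be finite.
The inequality \(\up^\varphi(G\vert t)\leq\delta\up^\varphi(\cyl{K}\vert t)\) holds for \(t\in K\), and for those \(t\sqsupseteq s\) that are incomparable with all elements of \(K\).
It propagates back to \(s\) by~\ref{P2}.

For~\ref{it:hoeffding}, Hoeffding's lemma \cite{Hoeffding} says that \(p\mathrm{e}^{\lambda}+1-p\leq\exp(\lambda p+\lambda^2/8)\).
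Taking \(\lambda=4/n\), we see that
\(sx_1\dots x_k\mapsto\exp\bigl(\frac4n\sum_{i\leq k}(x_i-b)-\frac{2k}{n^2}\bigr)\)
is a supermartingale on the subtree with root \(s\).
On the first event it reaches \(\mathrm{e}^{2n}\geq4^n\), so~\ref{P5} applies.
The second event is symmetric.
\end{proof}

\section{Notions of computability and tameness}\label{sec:comp}
A real-valued map on an effectively coded countable set is \emph{lower semicomputable} if it is the pointwise limit of a non-decreasing recursive sequence of rational maps.
It is \emph{upper semicomputable} if its negative is lower semicomputable, and \emph{computable} if it is both.
We abbreviate `recursively enumerable' to r.e.

\begin{definition}
A forecasting system \(\varphi\) is \emph{inner computable} if \(\kappa_\varphi\) is lower semicomputable, and \emph{outer computable} if \(\kappa_\varphi\) is upper semicomputable.
It is \emph{effectively non-degenerate} if \(\kappa_\varphi\) is bounded below by a positive recursive rational map.
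\end{definition}

A system is computable in the sense of Ref.~\cite{CPB} exactly when it is both inner and outer computable.
A non-degenerate system is effectively non-degenerate if it is inner computable, or if it uses only finitely many intervals.

\begin{definition}[Tameness]
A \emph{pattern} is a finite set of triples \((s,x,z)\in\sits\times\{0,1\}\times\Q\).
A forecasting system \(\psi\) \emph{exhibits} it if \(\kappa_\psi(s,x)>z\) for all its triples.
An \emph{effective constraint} is the class of all systems that exhibit none of the patterns in some r.e.\ list.
We call \(\varphi\) \emph{inner tame} if every effective constraint that contains \(\varphi\) also contains an inner computable \(\psi\supseteq\varphi\).
\emph{Outer tame} is defined in the same way, with outer computable \(\psi\).
\end{definition}

If an effective constraint contains \(\psi\), it contains every \(\varphi\subseteq\psi\).
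Inner computable systems are trivially inner tame, and outer computable ones are outer tame.
The next result shows that tameness is far more common than either.
It covers, for instance, stationary and Markov forecasts.

\begin{proposition}\label{prop:ae}
Consider any recursive \(g\colon\sits\to\{1,\dots,m\}\).
For Lebesgue almost all \(\theta=(a_1,b_1,\dots,a_m,b_m)\) with \(0<a_i<b_i<1\), the system \(\varphi_\theta(s)\coloneqq[a_{g(s)},b_{g(s)}]\) is inner and outer tame.
\end{proposition}

\begin{proof}
Let \(v=(-1,1,\dots,-1,1)\).
Call \(\theta\) extremal for an effective constraint \(\mathcal{C}\) if \(\varphi_\theta\in\mathcal{C}\) but \(\varphi_{\theta+\epsilon v}\notin\mathcal{C}\) for all small \(\epsilon>0\).
The extremal points form a Borel set that meets each line in the direction \(v\) at most once, and therefore a null set.
There are countably many effective constraints, so almost every \(\theta\) is extremal for none of them.
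For such \(\theta\), any \(\mathcal{C}\) that contains \(\varphi_\theta\) contains some \(\varphi_{\theta+\epsilon v}\) with \(\epsilon>0\).
It then also contains some \(\varphi_{\theta'}\supseteq\varphi_\theta\) with rational \(\theta'\), which is computable.
\end{proof}

To connect these notions with upper probabilities, we use the backward recursion of Ref.~\cite[Sec.~5]{CPB}, extended to arbitrary maps \(\kappa\colon\sits\times\{0,1\}\to[0,1]\).
For finite \(D\subseteq\sits\), let \(V_D(\kappa,s)\coloneqq1\) if \(s\) follows \(D\), and \(V_D(\kappa,s)\coloneqq0\) if \(\cyl{s}\cap\cyl{D}=\emptyset\).
Otherwise, let \(V_D(\kappa,s)\) be the right-hand side of~\eqref{eq:local} with \(\kappa\) for \(\kappa_\varphi\) and \(f=V_D(\kappa,s\,\cdot)\).
That expression is continuous, and it is a convex combination of \(f(0)\) and \(f(1)\) on each of the half-planes \(f(1)\geq f(0)\) and \(f(1)\leq f(0)\).
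It is therefore non-decreasing in \(f\), as well as in \(\kappa\).
Hence \(V_D(\kappa,s)\) is a continuous non-decreasing function of finitely many values of \(\kappa\), and it can be evaluated exactly when these are rational.
By~\ref{P1} and~\ref{P2},
\begin{equation}\label{eq:V}
\up^\varphi(\cyl{D}\vert s)=V_D(\kappa_\varphi,s).
\end{equation}

\begin{lemma}\label{lem:constraint}
Consider uniformly r.e.\ sets \(D_k\subseteq\sits\), with \(k\in\N\).
\begin{enumerate}
\item If \(\psi\) is inner computable, then \((k,s)\mapsto\up^\psi(\cyl{D_k}\vert s)\) is lower semicomputable.
\item The systems \(\psi\) with \(\up^\psi(\cyl{D_k})\leq2^{-k}\) for all \(k\) form an effective constraint.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{P1} and~\eqref{eq:V}, \(\up^\psi(\cyl{D_k}\vert s)\) is the supremum of \(V_D(\kappa,s)\) over all finite \(D\subseteq D_k\) and all finitely supported rational \(\kappa\) with \(\kappa<\kappa_\psi\) on their support.
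This gives~(i).
For~(ii), list the pattern \(\{(s,x,\kappa(s,x))\colon\kappa(s,x)>0\}\) for each finitely supported rational \(\kappa\) such that \(V_D(\kappa,\square)>2^{-k}\) for some \(k\) and some finite \(D\subseteq D_k\).
\end{proof}

\section{Randomness via supermartingales and via tests}\label{sec:randomness}

\subsection{The four notions}
The following definitions are those of Refs.~\cite{CB,CPB}.
A \emph{growth function} is a recursive, non-decreasing and unbounded map \(\rho\colon\N_0\to\N_0\).

\begin{definition}
A path \(\omega\) is \emph{{\ML} random} for \(\varphi\) if every lower semicomputable test supermartingale for \(\varphi\) is bounded on \(\omega\).
It is \emph{Schnorr random} for \(\varphi\) if \(\limsup_n[T(\omega_{1:n})-\rho(n)]\leq0\) for all computable test supermartingales \(T\) for \(\varphi\) and all growth functions \(\rho\).
\end{definition}

\begin{definition}
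A \emph{{\ML} test} for \(\varphi\) is a uniformly r.e.\ sequence of sets \(A_n\subseteq\sits\), \(n\in\N_0\), with \(\up^\varphi(\cyl{A_n})\leq2^{-n}\).
It is a \emph{Schnorr test} if it is uniformly recursive and there is a recursive map \(e\) such that \(\up^\varphi(\cyl{A_n}\setminus\cyl{A_n^{<\ell}})\leq2^{-N}\) whenever \(\ell\geq e(N,n)\), where \(A_n^{<\ell}\coloneqq\{s\in A_n\colon\lvert s\rvert<\ell\}\).
A path is \emph{{\ML} (Schnorr) test random} for \(\varphi\) if it lies outside \(\bigcap_n\cyl{A_n}\) for every {\ML} (Schnorr) test for \(\varphi\).
\end{definition}

For \emph{every} forecasting system, {\ML} test randomness implies {\ML} randomness, and Schnorr test randomness implies Schnorr randomness \cite[Secs.~6.1 and~8.1]{CPB}.
We say that \(\varphi\) has the \emph{{\ML} property} if the converse of the first implication holds for all paths, and the \emph{Schnorr property} if the converse of the second does.
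Each {\ML} notion implies its Schnorr counterpart.
A path that is {\ML} random but not Schnorr test random therefore refutes both properties.

\subsection{Solovay sequences}
It is convenient to recast tests in the manner of Solovay, and of Downey and Griffiths \cite{DG} in the Schnorr case.
A \emph{Solovay sequence} for \(\varphi\) is a uniformly r.e.\ sequence of sets \(D_k\subseteq\sits\), \(k\in\N\), with \(\up^\varphi(\cyl{D_k})\leq2^{-k}\).
It is \emph{finitary} if it is uniformly recursive and \(D_k\subseteq\{0,1\}^{\ell_k}\) for a strictly increasing recursive sequence \(\ell_k\).
It \emph{captures} the paths that lie in infinitely many \(\cyl{D_k}\).
A constant factor in the bound \(2^{-k}\) is harmless, since we can shift the index.

\begin{lemma}\label{lem:solovay}
A path fails to be {\ML} test random for \(\varphi\) if and only if some Solovay sequence for \(\varphi\) captures it.
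It fails to be Schnorr test random if and only if some finitary one does.
\end{lemma}

\begin{proof}
A {\ML} test is a Solovay sequence once we drop \(A_0\).
Conversely, a Solovay sequence gives the {\ML} test \(A_n\coloneqq\bigcup_{k>n}D_k\), by~\ref{P1}.
If the sequence is finitary, this is a Schnorr test with \(e(N,n)=\ell_{N+1}\).

Finally, consider a Schnorr test.
Choose a strictly increasing recursive \(L\) with \(L(k)\geq e(2k,n)\) for all \(n\leq k\), and let
\[
G_k\coloneqq\cyl{A_k^{<L(k)}}\cup\bigcup_{n\leq k}\bigl(\cyl{A_n^{<L(k+1)}}\setminus\cyl{A_n^{<L(k)}}\bigr).
\]
Then \(\up^\varphi(G_k)\leq2^{-k}+(k+1)4^{-k}\leq2^{1-k}\) and \(\cyl{A_n}\subseteq\bigcup_{k\geq n}G_k\).
Membership of \(G_k\) can be decided from the first \(L(k+1)\) outcomes.
So the sets \(D_k\subseteq\{0,1\}^{L(k+2)}\) with \(\cyl{D_k}=G_{k+1}\) form a finitary Solovay sequence that captures every path in \(\bigcap_n\cyl{A_n}\).
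\end{proof}

\subsection{Escaping from supermartingales}
All our separations use the next lemma, a version of the familiar finite extension construction of computably random sequences \cite[Ch.~7]{DH}.
Fix sets \(D_k\subseteq\sits\) and a non-empty set \(\Sigma\subseteq\sits\); unless we say otherwise, \(\Sigma=\sits\).
For a process \(M\), a situation \(s\in\Sigma\), a real \(c>M(s)\) and \(N\in\N\), an \emph{escape for \((M,s,c,N)\)} is a situation \(t\in\Sigma\) that strictly follows \(s\), such that \(\cyl{t}\subseteq\cyl{D_k}\) for some \(k\geq N\), and \(M\leq c\) everywhere between \(s\) and \(t\).

\begin{lemma}[Escape Lemma]\label{lem:escape}
Let \(\mathcal{M}\) be a non-empty countable set of non-negative processes, closed under sums and positive rational multiples.
Suppose that every \((M,s,c,N)\) as above with \(M\in\mathcal{M}\) has an escape.
Then there is a path in infinitely many \(\cyl{D_k}\) on which all members of \(\mathcal{M}\) are bounded.
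\end{lemma}

\begin{proof}
List \(\mathcal{M}\) as \(M_1,M_2,\dots\).
We choose \(s_j\in\Sigma\) and rational \(\lambda_j>0\) such that \(S_j\coloneqq\sum_{i\leq j}\lambda_iM_i\) satisfies \(S_j(s_j)<1\).
Start with any \(s_1\in\Sigma\) and a small \(\lambda_1\).
Given \(s_j\), take \(c\in(S_j(s_j),1)\), let \(s_{j+1}\) be an escape for \((S_j,s_j,c,j)\), and choose \(\lambda_{j+1}\) small enough.
The path through all \(s_j\) lies in infinitely many \(\cyl{D_k}\), and \(\lambda_iM_i\leq1\) along it from \(s_i\) onwards.
\end{proof}

\section{Equivalence of randomness and test randomness for tame forecasts}\label{sec:tame}

\subsection{The two equivalences}
As in Refs.~\cite{Schnorr,VS,CPB}, we turn a test into a supermartingale by adding up conditional probabilities.
The difference is that we compute them for wider forecasts, chosen to suit the test.

\begin{proposition}\label{prop:ml}
Every non-degenerate inner tame \(\varphi\) has the {\ML} property.
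\end{proposition}

\begin{proof}
Suppose that a Solovay sequence \((D_k)\) for \(\varphi\) captures \(\omega\).
By Lemma~\ref{lem:constraint}(ii) and tameness, it is also a Solovay sequence for some inner computable \(\psi\supseteq\varphi\).
Let \(W\coloneqq\sum_{k}\up^\psi(\cyl{D_k}\vert\cdot)\).
Each term is a supermartingale for \(\psi\), and so for \(\varphi\).
By~\eqref{eq:bound}, \(W(s)\leq1/\up^\varphi(\cyl{s})<\infty\) for all \(s\).
So \(W\) is a non-negative supermartingale for \(\varphi\) with \(W(\square)\leq1\), and it is lower semicomputable by Lemma~\ref{lem:constraint}(i).
Infinitely many of its terms eventually equal \(1\) along \(\omega\), so \(W(\omega_{1:n})\to\infty\).
Raising \(W(\square)\) to \(1\) shows that \(\omega\) is not {\ML} random.
\end{proof}

\begin{proposition}\label{prop:schnorr}
Every effectively non-degenerate outer tame \(\varphi\) has the Schnorr property.
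\end{proposition}

\begin{proof}
Suppose that a finitary Solovay sequence \((D_k)\) for \(\varphi\), with lengths \(\ell_k\), captures \(\omega\).
As before, it is a Solovay sequence for some outer computable \(\psi\supseteq\varphi\).
Take uniformly recursive rational maps \(\kappa_j\leq1\) that decrease to \(\kappa_\psi\).
Each of them describes a forecasting system that includes \(\psi\).
Since \(V_{D_k}(\kappa_j,\square)\to\up^\psi(\cyl{D_k})\leq2^{-k}\) as \(j\to\infty\), we can search for an index \(j(k)\) with \(V_{D_k}(\kappa_{j(k)},\square)<2^{1-k}\).

The processes \(Z_k\coloneqq V_{D_k}(\kappa_{j(k)},\cdot)\) are uniformly recursive, rational, non-negative supermartingales for \(\varphi\).
By effective non-degeneracy and~\ref{P3}, \(\up^\varphi(\cyl{s})\) has a positive recursive rational lower bound \(\beta(s)\).
By~\eqref{eq:bound}, \(Z_k(s)\leq2^{1-k}/\beta(s)\).
The series \(Z\coloneqq\frac14\sum_kkZ_k\) therefore converges effectively, to a computable supermartingale with \(Z(\square)\leq1\).
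We raise \(Z(\square)\) to \(1\).

For infinitely many \(k\) we have \(Z(\omega_{1:\ell_k})\geq k/4\).
The growth function \(\rho(n)\coloneqq\lfloor\frac18\lvert\{k\colon\ell_k\leq n\}\rvert\rfloor\) satisfies \(\rho(\ell_k)\leq k/8\), so \(\omega\) is not Schnorr random.
\end{proof}

Together with the implications that hold for all systems, these propositions give our first main result.

\begin{theorem}\label{thm:tame}
Consider any forecasting system \(\varphi\) and any path \(\omega\).
\begin{enumerate}
\item If \(\varphi\) is non-degenerate and inner tame, then \(\omega\) is {\ML} random for \(\varphi\) if and only if it is {\ML} test random for \(\varphi\).
\item If \(\varphi\) is effectively non-degenerate and outer tame, then \(\omega\) is Schnorr random for \(\varphi\) if and only if it is Schnorr test random for \(\varphi\).
\end{enumerate}
\end{theorem}

Both parts apply to all non-degenerate computable systems, and to almost all the systems in Proposition~\ref{prop:ae}.

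\subsection{The role of the hypotheses}
Ref.~\cite{CPB} shows by an example that non-degeneracy cannot be dropped.
It is in fact necessary in every single case.

\begin{proposition}\label{prop:degenerate}
If \(\up^\varphi(\cyl{s})=0\), then no path through \(s\) is Schnorr test random for \(\varphi\), but some path through \(s\) is {\ML} random for \(\varphi\).
Hence a degenerate system has neither property.
\end{proposition}

\begin{proof}
The sets \(D_k\coloneqq\{sw\colon\lvert w\rvert=k\}\) form a finitary Solovay sequence that captures exactly the paths through \(s\).
Apply the Escape Lemma to the lower semicomputable non-negative supermartingales, with \(\Sigma=\{t\colon t\sqsupseteq s\}\).
Escapes exist because, by~\eqref{eq:local}, every situation has a child in which a given supermartingale is no larger.
\end{proof}

For computable systems, we now show that this is the only way in which the two approaches can differ.
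We need a lemma that will be used again in Section~\ref{sec:complete}.

\begin{lemma}\label{lem:local}
Let \(\varphi\subseteq\psi\), with \(\psi\) computable and non-degenerate, and let \(\up^\varphi(\cyl{s})>0\).
Let \(L\) be a recursive set of edges such that \(\kappa_\varphi(u,x)=\kappa_\psi(u,x)\) whenever \(u\sqsupseteq s\) and \((u,x)\notin L\).
If \(\omega\in\cyl{s}\) uses no edge of \(L\) after \(s\) and is {\ML} (Schnorr) random for \(\varphi\), then it is {\ML} (Schnorr) test random for \(\varphi\).
\end{lemma}

\begin{proof}
Suppose that a (finitary) Solovay sequence \((D_k)\) for \(\varphi\) captures \(\omega\).
Let \(D_k'\) consist of those members of \(D_k\) that follow \(s\) and use no edge of \(L\) after \(s\).
For large \(k\), no prefix of \(s\) belongs to \(D_k\), so \((D'_k)\) still captures \(\omega\).

For finite \(D\subseteq D_k'\), the recursions for \(V_D(\kappa_\varphi,s)\) and \(V_D(\kappa_\psi,s)\) give the same result.
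Indeed, if the recursion passes along an edge \((u,x)\in L\), then the value in \(ux\) is \(0\), so \(\kappa(u,x)\) plays no part in~\eqref{eq:local}.
By Lemma~\ref{lem:basic}\ref{it:cut}, \ref{P1} and~\eqref{eq:bound},
\[
\up^\psi(\cyl{D_k'})\leq\up^\psi(\cyl{D_k'}\vert s)=\up^\varphi(\cyl{D_k'}\vert s)\leq2^{-k}/\up^\varphi(\cyl{s}).
\]
So \(\omega\) is not test random for \(\psi\).
By Theorem~\ref{thm:tame} it is not random for \(\psi\), and therefore not for \(\varphi\).
\end{proof}

\begin{proposition}\label{prop:computable}
For any computable \(\varphi\), degenerate or not, a path \(\omega\) is {\ML} (Schnorr) test random if and only if it is {\ML} (Schnorr) random and \(\up^\varphi(\cyl{\omega_{1:n}})>0\) for all \(n\).
\end{proposition}

\begin{proof}
Only the `if' part remains to be proved.
Choose a recursive set \(L\) of edges such that \(\kappa_\varphi(s,x)<2^{-\lvert s\rvert-1}\) on \(L\) and \(\kappa_\varphi(s,x)>2^{-\lvert s\rvert-2}\) outside \(L\).
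At most one edge of \(L\) leaves each situation.
Let \(\kappa_\psi(s,x)\) equal \(2^{-\lvert s\rvert-1}\) on \(L\) and \(\kappa_\varphi(s,x)\) elsewhere, so \(\psi\supseteq\varphi\) is computable and non-degenerate.
By Lemma~\ref{lem:basic}\ref{it:cut}, the sets of situations of length \(k\) whose last edge is in \(L\) form a finitary Solovay sequence for \(\psi\).
The path \(\omega\) is random for \(\psi\), and so test random for \(\psi\) by Theorem~\ref{thm:tame}.
It therefore uses only finitely many edges of \(L\), and Lemma~\ref{lem:local} applies.
\end{proof}

Corollary~\ref{cor:examples} will show that `inner' cannot be replaced by `outer' in Theorem~\ref{thm:tame}(i).
The hypotheses of part~(ii) cannot be exchanged for those of part~(i) either, and the word `effectively' is needed.
In both examples below, \(\kappa_\varphi(s,0)=1\) for all \(s\), so by~\eqref{eq:bound} no non-negative supermartingale increases on an outcome \(0\).
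We apply the Escape Lemma to the computable non-negative supermartingales, and obtain a Schnorr random path that is not Schnorr test random.

\begin{example}[Inner computable and effectively non-degenerate]
Let \(H_0,H_1\subseteq\N\) be disjoint, r.e.\ and recursively inseparable.
For \(i\in\{0,1\}\), let the forecast for outcome number \(2n-1+i\) be \([0,1]\) if \(n\in H_i\), and \([0,2^{-n}]\) otherwise.
The sets \(D_n\) of situations of length \(2n\) that end in \(11\) form a finitary Solovay sequence.
Suppose that \((M,s,c,N)\) has no escape, and extend \(s\) by zeros to a situation \(u_n\) of length \(2n-2\).
For large \(n\), \(M\) exceeds \(c\) in \(u_n1\) or in \(u_n11\).
If \(n\in H_1\), then \(M(u_n1)\geq M(u_n11)\), so \(M(u_n1)>c\).
If \(n\in H_0\), then \(M(u_n1)\leq M(s)<c\).
As \(M\) is computable, this separates \(H_0\) from \(H_1\) recursively, a contradiction.
\end{example}

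\begin{example}[Outer computable and non-degenerate]
Let \(n_1,n_2,\dots\) be a recursive enumeration, without repetitions, of a non-recursive set \(H\subseteq\N\).
Let the forecast for outcome number \(n\) be \([0,2^{-k}]\) if \(n=n_k\), and \([0,1]\) if \(n\notin H\).
The sets \(D_k\) of situations of length \(k+\max_{i\leq k}n_i\) whose \(n_k\)-th outcome is \(1\) form a finitary Solovay sequence.
Suppose that \((M,s,c,N)\) has no escape, and extend \(s\) by zeros to a situation \(u_n\) of length \(n-1\).
For large \(n\), we have \(M(u_n1)>c\) if \(n\in H\), and \(M(u_n1)\leq M(s)\) otherwise.
So \(H\) is recursive, a contradiction.
\end{example}

\section{The classification of stationary forecasts}\label{sec:stationary}
Throughout this section, \(I=[a,b]\) is non-degenerate, meaning that \(a<1\) and \(b>0\).

\begin{definition}[Tied endpoints]\label{def:tied}
We say that \(b\) is \emph{tied to} \(a\) if
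\[
b=\inf\{r\colon(q,r)\in R\text{ for some }q>a\}
\]
for some r.e.\ set \(R\subseteq\Q^2\).
We say that \(a\) is \emph{tied to} \(b\) if \(a=\sup\{q\colon(q,r)\in R\text{ for some }r<b\}\) for some r.e.\ set \(R\subseteq\Q^2\).
\end{definition}

Swapping the outcomes \(0\) and \(1\) turns \([a,b]\) into \([1-b,1-a]\) and interchanges the two notions.
Each result about \(b\) below therefore has a mirror image about \(a\).
An upper semicomputable \(b\) is always tied, and so is a lower semicomputable \(a\).

\subsection{Endpoints that are not tied can be moved}

\begin{proposition}\label{prop:widen}
Every effective constraint \(\mathcal{C}\) that contains \(\varphi_I\) contains some \(\varphi_J\) with \(J\supseteq I\), where \(J\) keeps the tied endpoints of \(I\) and has rational endpoints in place of the others.
\end{proposition}

\begin{proof}
Suppose that \(b\) is not tied, so \(b<1\).
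Let \(R\) be the r.e.\ set of rational pairs \((q,r)\) for which some pattern in the list for \(\mathcal{C}\) has \(z<r\) in all its triples \((s,1,z)\), and \(z<1-q\) in all its triples \((s,0,z)\).
If \((q,r)\in R\) and \(q>a\), then \(r>b\), for otherwise \(\varphi_I\) would exhibit that pattern.
Conversely, if \(r\in(b,1]\) is rational and \(\varphi_{[a,r]}\notin\mathcal{C}\), then \((q,r)\in R\) for some \(q>a\).
If this happened for all such \(r\), then \(R\) would tie \(b\) to \(a\).
So \(\varphi_{[a,r]}\in\mathcal{C}\) for some rational \(r>b\).

By symmetry, only the case where neither endpoint is tied remains.
Take \(r\) as above.
If \(\varphi_{[q,r]}\notin\mathcal{C}\) for all rational \(q\in[0,a)\), then a rational \(q\in[0,r]\) is less than \(a\) exactly when \(\varphi_{[q,r]}\) exhibits a listed pattern.
This makes \(a\) lower semicomputable and hence tied, a contradiction.
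\end{proof}

\subsection{Tied endpoints are revealed by supermartingales}
For the converse, we build tests so that any supermartingale without an escape gives away information about \(b\).
The next lemma says where such a supermartingale must be large.

\begin{lemma}\label{lem:force}
Let \(M\) be a non-negative supermartingale for \(\varphi_I\), let \(M(s)<c'<c\), and let \(E\coloneqq\{u\sqsupseteq s\colon M(u)>c'\}\).
\begin{enumerate}
\item \(\up^I(\cyl{E}\vert s)\leq M(s)/c'\).
\item Let \(u\sqsupseteq s\), and let \(F\) be a set of situations following \(u\) with \(\up^I(\cyl{F}\vert u)>c'/c\).
If, for each \(t\in F\), \(M\) exceeds \(c\) somewhere between \(s\) and \(t\), then \(u\) follows \(E\).
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(i) is~\ref{P5}.
If \(u\) does not follow \(E\), then \(M\leq c'\) between \(s\) and \(u\).
Each \(t\in F\) then follows a situation after \(u\) in which \(M>c\).
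By~\ref{P5}, \(M(u)\geq c\,\up^I(\cyl{F}\vert u)>c'\), so \(u\in E\), a contradiction.
\end{proof}

Our first test compares frequencies.
Like Kjos-Hanssen's test for Bernoulli measures \cite{KH}, it is valid for a whole family of forecasts at once.

\begin{proposition}\label{prop:A}
If \(b\) is tied to \(a\) but not upper semicomputable, then some path is {\ML} random but not Schnorr test random for \(\varphi_I\).
\end{proposition}

\begin{proof}
Let \(R\) tie \(b\) to \(a\), and let \(R_n\) consist of the first \(n\) pairs in an enumeration of \(R\).
Let \(D_n\) be the set of all \(vww'\) with \(\lvert v\rvert=n\) and \(\lvert w\rvert=\lvert w'\rvert=n^3\) such that
\begin{equation}\label{eq:testA}
\fr(w)\geq r+1/n\quad\text{and}\quad\fr(w')\leq q-1/n
\end{equation}
for some \((q,r)\in R_n\).
Every pair in \(R\) has \(q\leq a\) or \(r\geq b\).
So, by Lemma~\ref{lem:basic}, one of the two conditions in~\eqref{eq:testA} has upper probability at most \(4^{-n}\).
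Hence \(\up^I(\cyl{D_n})\leq n4^{-n}\leq2^{-n}\), and \((D_n)\) is a finitary Solovay sequence.

By Lemmas~\ref{lem:solovay} and~\ref{lem:escape}, it suffices to find escapes for all lower semicomputable non-negative supermartingales.
Suppose that \((M,s,c,N)\) has none.
Choose rationals \(c'\in(M(s),c)\) and \(\eta\in(0,1-M(s)/c')\).
The set \(E\) of Lemma~\ref{lem:force} is r.e.
We claim that, for rational \(y\in[0,1]\),
\begin{equation}\label{eq:claim}
y>b\iff\up^{[y,1]}(\Omega\setminus\cyl{E'}\vert s)<\eta\text{ for some finite }E'\subseteq E.
\end{equation}
The right-hand side is r.e.\ in \(y\) by~\eqref{eq:V}.
So the claim makes \(b\) upper semicomputable, which is the desired contradiction.

If \(y\leq b\), the precise forecast \(b\) lies in both \([y,1]\) and \(I\).
By~\ref{P4} and Lemma~\ref{lem:force}(i), every finite \(E'\subseteq E\) satisfies
\[
\up^{[y,1]}(\Omega\setminus\cyl{E'}\vert s)\geq1-\up^{\{b\}}(\cyl{E'}\vert s)\geq1-M(s)/c'>\eta.
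\]

If \(y>b\), choose \((q,r)\in R\) with \(q>a\) and \(r<y\).
Take \(n\geq\max\{N,\lvert s\rvert\}\) so large that \((q,r)\in R_n\), \(a+2/n\leq q\), \(r+2/n\leq y\) and \(4^{-n}<\min\{\eta,1-c'/c\}\).
Consider any \(u=vw\) with \(v\sqsupseteq s\), \(\lvert v\rvert=n\), \(\lvert w\rvert=n^3\) and \(\fr(w)>y-1/n\).
The set \(F\) of all \(uw'\) with \(\lvert w'\rvert=n^3\) and \(\fr(w')\leq a+1/n\) is included in \(D_n\), and none of its members is an escape.
By Lemma~\ref{lem:basic}\ref{it:hoeffding} for the precise forecast \(a\), and~\ref{P4}, we have \(\up^I(\cyl{F}\vert u)\geq1-4^{-n}>c'/c\).
So \(u\) follows \(E\), by Lemma~\ref{lem:force}(ii).

Now let \(E'\) consist of the members of \(E\) of length at most \(n+n^3\).
We have just shown that every path through \(s\) outside \(\cyl{E'}\) has \(\fr(w)\leq y-1/n\).
Lemma~\ref{lem:basic} gives \(\up^{[y,1]}(\Omega\setminus\cyl{E'}\vert s)\leq4^{-n}<\eta\), which proves~\eqref{eq:claim}.
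\end{proof}

For the {\ML} property we must also approximate \(b\) from below.
The idea is that a lower semicomputable supermartingale cannot take capital back.
A test can make it spend capital on an event that later, when our upper bound on \(b\) drops, turns out to be almost null.
This can happen only a bounded number of times at each level of precision.
Imprecision lets us play at all levels for the price of one, because the upper probabilities of the different plays combine by a supremum instead of a sum.

\begin{proposition}\label{prop:B}
If \(a<b\) and \(b\) is upper semicomputable but not computable, then some path is {\ML} random but not {\ML} test random for \(\varphi_I\).
\end{proposition}

\begin{proof}
Take a non-increasing recursive sequence of rationals \(b_\tau<1\), \(\tau\in\N_0\), with limit \(b\).
Fix \(n_0\in\N\) and a rational \(m\) with \(a+1/n_0\leq m\leq b-1/n_0\).
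Call a string \emph{high} if its frequency of ones is at least \(m\), and \emph{low} otherwise.
Fix an effective list of all pairs \((s,E)\) consisting of a situation and an r.e.\ set of situations, in which each pair occurs infinitely often.

\emph{The construction.}
We describe how to enumerate \(D_k\), uniformly in \(k\).
Let \((s,E)\) be the \(k\)-th pair, and find \(n\geq\max\{n_0,k+1\}\) with \(b_0^{\lceil mn^3\rceil}\leq2^{-k-1}\).
Let \(w_1,\dots,w_r\) be the high strings of length \(n^3\).
By~\ref{P3},
\begin{equation}\label{eq:branch}
\up^I(\cyl{vw_i}\vert v)\leq2^{-k-1}\quad\text{for all \(v\in\sits\) and \(i\leq r\)}.
\end{equation}
For \(j\in\N\), let \(K_j\) be the finite set of all \(sv_1\dots v_j\) with \(\lvert v_l\rvert=(n+l)^3\), where \(v_1,\dots,v_{j-1}\) are low and \(v_j\) is high.
The sets \(K_j\) are disjoint, and their union is a partial cut.
Consider a precise system that uses the forecast \(a\) during the first \(j-1\) of these blocks, and \(b\) everywhere else.
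Applying Lemma~\ref{lem:basic}\ref{it:hoeffding} to each block and using~\ref{P4}, we find that
\begin{equation}\label{eq:reach}
\up^I\bigl(\cyl{\{vw_i\colon v\in K_j,\ i\leq r\}}\bigm\vert s\bigr)\geq1-\sum_{l=0}^j4^{-(n+l)}\geq1-2^{-k}.
\end{equation}

For each \(j\in\N\) we run a procedure, with precision \(\delta_j\coloneqq1/(n+j)\) and a stage counter \(\tau\) that is never reset.
It goes through rounds \(i=1,\dots,r\), each with two phases.
\begin{enumerate}[label=\upshape Phase \arabic*.]
\item At each stage \(\tau\), put into \(D_k\) all \(vw_iz\) with \(v\in K_j\), \(\lvert z\rvert=(n+j)^3\) and \(\fr(z)\geq b_\tau-2\delta_j\).
The phase ends at the first stage \(\tau\) at which every \(vw_i\) with \(v\in K_j\) follows the part of \(E\) enumerated so far.
The procedure then \emph{records} \(y_{j,i}\coloneqq b_\tau\).
\item Wait for a stage \(\tau\) with \(b_\tau\leq y_{j,i}-3\delta_j\). This \emph{completes} the round.
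\end{enumerate}
Either phase may last forever.
The set \(D_k\) consists of everything enumerated by these procedures.

\emph{The sets \(D_k\) form a Solovay sequence.}
Fix \(v\in K_j\).
Only procedure \(j\) enumerates situations that follow \(v\).
In a completed round \(i\), all the enumerated \(vw_iz\) have \(\fr(z)\geq y_{j,i}-2\delta_j\geq b+\delta_j\).
By Lemma~\ref{lem:basic}, all completed rounds together contribute at most \(4^{-(n+j)}\leq2^{-k-1}\) to \(\up^I(\cyl{D_k}\vert v)\).
At most one round is started but never completed, and by~\eqref{eq:branch} it contributes at most \(2^{-k-1}\).
So \(\up^I(\cyl{D_k}\vert v)\leq2^{-k}\).
Lemma~\ref{lem:basic}\ref{it:cut}, applied to \(\bigcup_jK_j\), now gives \(\up^I(\cyl{D_k})\leq2^{-k}\).

\emph{Escapes exist.}
Suppose that \((M,s,c,N)\) has no escape, where \(M\) is a lower semicomputable non-negative supermartingale.
Choose a rational \(c'\in(M(s),c)\), and let \(E\) be the r.e.\ set of Lemma~\ref{lem:force}.
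Fix \(k\geq N\) such that the \(k\)-th pair is \((s,E)\) and
\[
1-2^{-k}>\max\{c'/c,\,M(s)/c'\}.
\]
Consider the procedures for this \(k\).

First, Phase~1 never lasts forever.
If it did, in round \(i\) of procedure \(j\), it would reach a stage with \(b_\tau\leq b+\delta_j\).
For each \(v\in K_j\), the set \(D_k\) would then contain all \(vw_iz\) with \(\lvert z\rvert=(n+j)^3\) and \(\fr(z)\geq b-\delta_j\).
Under the precise forecast \(b\), these have probability at least \(1-4^{-(n+j)}>c'/c\) given \(vw_i\).
By Lemma~\ref{lem:force}(ii), each of the finitely many \(vw_i\) follows \(E\), so the phase ends after all.

Second, no procedure ends Phase~1 of round \(r\).
Otherwise all \(vw_i\) with \(v\in K_j\) and \(i\leq r\) would follow \(E\).
Then~\eqref{eq:reach} would give \(\up^I(\cyl{E}\vert s)>M(s)/c'\), against Lemma~\ref{lem:force}(i).

Each procedure \(j\) therefore stays forever in Phase~2 of some round \(i(j)<r\), which means that
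\begin{equation}\label{eq:final}
y_{j,i(j)}-3\delta_j\leq b\leq y_{j,i(j)}.
\end{equation}
Since \(r\) does not depend on \(j\), we can finish with a counting argument in the spirit of Chaitin's characterisation of recursive sequences \cite{Chaitin}.
Let \(i^*\coloneqq\limsup_ji(j)\), and fix \(j_0\) such that \(i(j)\leq i^*\) for all \(j\geq j_0\).
Given any \(l\geq j_0\), run the procedures \(j\geq l\) in parallel until one of them records \(y_{j,i^*}\).
This will happen, and for that procedure \(i(j)=i^*\).
By~\eqref{eq:final}, the recorded value is within \(3/l\) of \(b\).
So \(b\) is computable, a contradiction.
Lemmas~\ref{lem:solovay} and~\ref{lem:escape} complete the proof.
\end{proof}

\subsection{The classification}
We can now put the pieces together.
The degenerate forecasts \(\{0\}\) and \(\{1\}\) have neither property, by Proposition~\ref{prop:degenerate}, so the next theorem settles all remaining stationary cases.

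\begin{theorem}\label{thm:stationary}
Consider any non-degenerate interval forecast \(I=[a,b]\).
The following statements are equivalent:
\begin{enumerate}[label=\upshape(M\arabic*)]
\item {\ML} randomness and {\ML} test randomness for \(\varphi_I\) coincide;
\item \(\varphi_I\) is inner tame;
\item \(b\) is computable if it is tied to \(a\), and \(a\) is computable if it is tied to \(b\).
\end{enumerate}
So are the following statements:
\begin{enumerate}[label=\upshape(S\arabic*)]
\item Schnorr randomness and Schnorr test randomness for \(\varphi_I\) coincide;
\item \(\varphi_I\) is outer tame;
\item \(b\) is upper semicomputable if it is tied to \(a\), and \(a\) is lower semicomputable if it is tied to \(b\).
\end{enumerate}
In particular, the first three statements imply the last three.
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:widen}, \(\varphi_J\) is computable under (M3) and outer computable under (S3).
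So (M3) implies (M2), and (S3) implies (S2).
By Theorem~\ref{thm:tame}, (M2) implies (M1), and (S2) implies (S1).
By Proposition~\ref{prop:A} and its mirror image, each of (M1) and (S1) implies (S3).

It remains to derive (M3) from (M1) and (S3).
If \(a<b\), this follows from Proposition~\ref{prop:B} and its mirror image.
If \(a=b\), the set \(R=\{(q,q)\colon q\in\Q\}\) ties each endpoint to the other.
Their common value is then both upper and lower semicomputable, by (S3).
\end{proof}

\begin{corollary}\label{cor:examples}
Consider any non-degenerate \(I=[a,b]\).
\begin{enumerate}
\item If \(b-a\) is computable, and in particular if \(I\) is precise, then each of the two properties holds if and only if \(a\) is computable.
For non-computable \(a\), some path is even {\ML} random without being Schnorr test random.
\item If \(a\) is computable and \(a<b\), then the Schnorr property holds.
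The {\ML} property fails if and only if \(b\) is upper semicomputable but not computable.
\item For each of the two properties, the pairs \((a,b)\) for which it fails form a set of Hausdorff dimension \(1\).
\end{enumerate}
\end{corollary}

\begin{proof}
In~(i), the set \(R=\{(q,r)\in\Q^2\colon r-q>b-a\}\) ties both endpoints.
If \(b\) is upper and \(a\) is lower semicomputable, then both are computable.
Otherwise, Proposition~\ref{prop:A} or its mirror image applies.
In~(ii), the rationals \(q>a\) form an r.e.\ set, so \(b\) is tied exactly when it is upper semicomputable.

For~(iii), a failure requires a tied endpoint.
By Definition~\ref{def:tied}, that endpoint is then the value at the other endpoint of one of countably many non-decreasing functions.
The graph of such a function lies on a Lipschitz curve, so the dimension is at most \(1\).
By~(i), the failures include all but countably many points of the diagonal.
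\end{proof}

For example, let \(\alpha\coloneqq\sum_{n\in H}2^{-n}\) for a non-recursive r.e.\ set \(H\subseteq\N\).
Then \([0,\alpha]\) has both properties, \([0,1-\alpha]\) has only the Schnorr property, and \(\{\alpha\}\) has neither.

\section{The absence of a Borel criterion for general forecasting systems}\label{sec:complete}
We give the set of forecasting systems the product topology, so the precise ones form the closed subspace \([0,1]^{\sits}\).
Any condition that is arithmetical in the forecasts, relative to any fixed oracle, defines a Borel set.
The hypotheses of Theorem~\ref{thm:tame} are Borel conditions, since they quantify over countably many closed sets and countably many systems.

A \emph{tree} is a non-empty set of finite sequences in \(\N\) that is closed under taking initial segments.
It is \emph{well-founded} if it has no infinite branch.
We use the classical fact that the well-founded trees form a complete coanalytic set, which is in particular not Borel \cite[Sec.~27]{Kechris}.

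\begin{proposition}\label{prop:trees}
There is a continuous map \(T\mapsto\varphi_T\) from trees to precise non-degenerate forecasting systems such that \(\varphi_T\) has both properties if \(T\) is well-founded, and neither property otherwise.
\end{proposition}

\begin{proof}
We group the outcomes in pairs, so that pair \(n\) consists of outcomes \(2n-1\) and \(2n\).
Fix a map \(\pi\colon\N\to\N\) that takes every value infinitely often.

\emph{A hidden sequence.}
For \(h\in\Omega\), a situation \(s\) of even length and \(n>\lvert s\rvert/2\), let \(u_n(s)\) be the situation of length \(2n-2\) obtained by appending to \(s\) the pairs \(h_jh_j\) for \(\lvert s\rvert/2<j<n\).
For a lower semicomputable process \(F\), a rational \(c\) and \(i\in\N\), consider the statement
\begin{equation}\label{eq:predict}
\bigl(h_n=1\iff F(u_n(s)0)>c\bigr)\quad\text{for all large \(n\) with \(\pi(n)=i\)}.
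\end{equation}
The situation \(u_n(s)\) depends only on \(h_1,\dots,h_{n-1}\), so~\eqref{eq:predict} has probability \(0\) if \(h\) is produced by a fair coin.
There are countably many choices of \((F,s,c,i)\).
We can therefore fix an \(h\) for which~\eqref{eq:predict} always fails.

\emph{The forecasting system.}
We give each situation \(u\) of even length \(2n-2\) a \emph{code} \(\sigma(u)\), which is a finite sequence in \(\N\), and a \emph{favourite} outcome \(x(u)\).
The code of \(\square\) is empty.
Let \(x(u)\coloneqq h_n\) if \(\sigma(u)\in T\), and \(x(u)\coloneqq0\) otherwise.
If the next pair is \(x(u)x(u)\), the code stays the same.
Any other pair is a \emph{deviation}, and appends \(\pi(n)\) to the code.
In each of \(u\), \(u0\) and \(u1\), the system \(\varphi_T\) gives probability \(1-2^{-n}\) to \(x(u)\).
Each forecast depends on finitely many questions about membership of \(T\), so \(T\mapsto\varphi_T\) is continuous.

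\emph{The well-founded case.}
Consider any path \(\omega\).
If it has finitely many deviations, then \(\up^{\varphi_T}(\cyl{\omega_{1:n}})\) is bounded away from \(0\).
No Solovay sequence captures \(\omega\), so it is random in all four senses.
If it has infinitely many deviations, it goes through some \(s\) with \(\sigma(s)\notin T\).
From \(s\) onwards the favourite is always \(0\).
The system \(\psi\) that equals \(\varphi_T\) in the situations following \(s\), and \([0,1]\) elsewhere, is thus computable and non-degenerate.
Lemma~\ref{lem:local} with \(L=\emptyset\) shows that both equivalences hold for \(\omega\).

\emph{The other case.}
Fix an infinite branch of \(T\), and let \(\Sigma\) be the set of situations of even length whose code is an initial segment of this branch.
Let \(D_n\) be the set of situations of length \(2n\) that end in \(01\).
Whatever the favourite, pair \(n\) equals \(01\) with probability \(2^{-n}(1-2^{-n})\), so \((D_n)\) is a finitary Solovay sequence.

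Let \(\gamma(t)\coloneqq\prod_{l=1}^{\lvert t\rvert}(1-2^{-\lceil l/2\rceil})\), which is bounded away from \(0\).
Let \(\mathcal{M}\) consist of the processes \(\gamma M\), where \(M\) is a lower semicomputable non-negative supermartingale for \(\varphi_T\).
These processes are lower semicomputable, and by~\eqref{eq:bound} they do not increase when the favourite outcome occurs.

Suppose that \((F,s,c,N)\) has no escape, where \(F\in\mathcal{M}\) and \(s\in\Sigma\).
By lowering \(c\), we may assume that it is rational.
Let \(i\) be the entry of the branch that comes after \(\sigma(s)\), and consider a large \(n\) with \(\pi(n)=i\).
Only favourites occur between \(s\) and \(u\coloneqq u_n(s)\), so \(F\leq F(s)\) there, \(\sigma(u)=\sigma(s)\) and \(x(u)=h_n\).
The situation \(u01\) lies in \(\Sigma\cap D_n\) but is not an escape, so \(F\) exceeds \(c\) in \(u0\) or in \(u01\).
If \(h_n=1\), then \(F(u0)\geq F(u01)\), so \(F(u0)>c\).
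If \(h_n=0\), then \(F(u0)\leq F(s)<c\).
This is~\eqref{eq:predict}, contrary to the choice of \(h\).

The Escape Lemma now gives a path, captured by \((D_n)\), on which all \(\gamma M\), and hence all \(M\), are bounded.
It is {\ML} random but not Schnorr test random.
\end{proof}

\begin{theorem}\label{thm:complete}
The forecasting systems with the {\ML} property form a complete coanalytic set, and so do those with the Schnorr property.
The same is true within the precise forecasting systems.
In particular, none of these sets is Borel.
\end{theorem}

\begin{proof}
For a fixed process, being a supermartingale is a closed condition on \(\varphi\).
For a fixed uniformly r.e.\ sequence, so is being a Solovay sequence, by Lemma~\ref{lem:constraint}(ii).
Only countably many processes, growth functions and sequences are involved.
By Lemma~\ref{lem:solovay}, each of the four notions of randomness is therefore a Borel relation between \(\varphi\) and \(\omega\).
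Quantifying over all \(\omega\) shows that both properties are coanalytic, and Proposition~\ref{prop:trees} shows that they are complete.
\end{proof}

\section{Conclusion and future work}
Computability of the forecasts is much more than is needed for supermartingales and tests to agree.
What the {\ML} equivalence uses is approximation from the inside, and what the Schnorr equivalence uses is approximation from the outside.
In both cases it suffices to approximate some wider forecasts for which the given test remains valid.
For stationary forecasts this is the whole story, and it sets precise forecasts apart: almost every interval has both properties, whereas only countably many precise forecasts have either.

For non-stationary forecasts, our conditions are sufficient but not necessary.
By Theorem~\ref{thm:complete}, every Borel condition that is sufficient has this same limitation.
Exact criteria may still exist for other special classes.
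Markov forecasts are a natural candidate: Proposition~\ref{prop:ae} covers almost all of them, but we have not classified the exceptions.

\end{document}
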